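\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mt}{\tilde m}
\newcommand{\qfor}{\quad\text{for }}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eremenko's conjecture for functions with real zeros]{Eremenko's conjecture for functions with real zeros: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Nicks, Rippon and Stallard: if $f$ is a real transcendental entire function of finite order with only real zeros, and some orbit of its minimum modulus function $m(r)$ tends to infinity, then the escaping set of $f$ is a spider's web, and so is connected. The proof needs only textbook function theory and plane topology, and it makes no use of the order of~$f$. We also show that $m(r)\to0$ for every entire function of infinite order with only real zeros, which answers a question of the same authors.
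\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$, $n\ge0$. Eremenko~\cite{E} conjectured that its {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
has no bounded components. This is now known to be false in general~\cite{MRW}, but it is true for many classes of functions; see the survey~\cite{BR}.

One way in which the conjecture can hold is for $I(f)$ to be a {\it spider's web}, a notion due to Rippon and Stallard~\cite{RS12}. This means that $I(f)$ is connected and that $\C$ is the union of bounded simply connected domains $G_1\subset G_2\subset\cdots$ whose boundaries lie in $I(f)$.

Such webs are closely linked to the size of the minimum modulus. We write
\[
m(r)=\min_{|z|=r}|f(z)|\quad\text{and}\quad M(r)=\max_{|z|=r}|f(z)|,\qfor r\ge0,
\]
and consider the condition that
\begin{equation}\label{minmod}
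m^n(r)\to\infty \text{ as } n\to\infty,\quad\text{for some } r>0,
\end{equation}
where $m^n$ is the $n$th iterate of $m$. Osborne, Rippon and Stallard~\cite{ORS19} showed that many functions satisfy \eqref{minmod}, including all those of order less than $1/2$, and asked when it forces $I(f)$ to be a spider's web. Nicks, Rippon and Stallard \cite[Theorem~1.1]{NRS} proved that it does so if $f$ has finite order, has only real zeros, and is {\it real}, that is, $f(\bar z)=\overline{f(z)}$ for all~$z$. Our purpose is to give a simpler proof of their theorem. The order of $f$ plays no part in this proof, so we omit it from the statement.

\begin{theorem}\label{SW}
If $f$ is a real transcendental entire function with only real zeros and \eqref{minmod} holds, then $I(f)$ is a spider's web. In particular, $I(f)$ is connected.
\end{theorem}

{\it Remarks.} 1. We keep the strategy of~\cite{NRS}, which originates in~\cite{RS13}: the image of a long curve is either long again or winds round the origin, and in the second case it forms a loop with its reflection. The idea of detecting winding by applying extremal length to $\log f$ in the upper half-plane comes from~\cite{NRS18}, as does the scale $\sqrt{\log r}$ used below. No result of these papers is assumed here.

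2. Our proof shows that the loops of the web can be chosen to escape uniformly. A specific rate of escape is obtained in \cite[Theorem~2.1]{NRS}. That refinement is not part of Theorem~\ref{SW}, and we do not reprove it.

\medskip
The whole proof of Theorem~\ref{SW} is in Section~\ref{webs}. It is shorter than the original for three reasons.

First, the argument in~\cite{NRS} divides according to the genus of $f$. Functions of genus at most~1 belong to the Laguerre--P\'olya class, for which $\log f$ is univalent in the upper half-plane, and the others are excluded by estimating canonical products. We obtain the univalence directly from the fact that $m$ is unbounded, so there is no factorisation and no division by genus.

Second, the winding theorem of~\cite{NRS18} combines extremal length with an estimate of Beurling. Its repeated use in~\cite{NRS} incurs losses, which are tracked by a sequence of exponents and an infinite product. We use a single comparison of Euclidean length and area, stated so that one fixed definition of a long curve serves at every step.

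Third, a loop ends the induction in~\cite{NRS}, and the theory of the fast escaping set takes over. We simply continue to iterate, since \eqref{minmod} itself shows that the image of a large loop contains a larger one.

In Section~\ref{infinite}, which is not needed for Theorem~\ref{SW}, we show that dropping the hypothesis of finite order does not in fact admit any new functions. Recall that $f$ has {\it genus at most~$1$} if
\[
f(z)=z^pe^{az+b}\prod_k\left(1-\frac z{a_k}\right)e^{z/a_k},\quad\text{where }\sum_k|a_k|^{-2}<\infty,
\]
and that such a function has order at most~2.

\begin{theorem}\label{genus}
Let $f$ be a transcendental entire function with only real zeros. If $m(r)$ does not tend to $0$ as $r\to\infty$, then $f$ has genus at most~$1$.
\end{theorem}

For functions of finite order this is contained in \cite[Theorem~4.1]{NRS}. For infinite order it shows that \eqref{minmod} always fails, which answers the question at the end of \cite[Section~4]{NRS}.

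\section{Spiders' webs in $I(f)$}\label{webs}

Throughout this section $f$ satisfies the hypotheses of Theorem~\ref{SW}. We write
\[
D(r)=\{z:|z|<r\},\quad C(r)=\{z:|z|=r\},\quad H=\{z:\Imag z>0\},
\]
and $\gamma^*$ denotes the reflection of $\gamma$ in the real axis. All curves are compact. The main step is the following result, from which Theorem~\ref{SW} is deduced at the end of the section.

\begin{theorem}\label{loops}
For all sufficiently large $s$, there is a simply connected domain $G$ such that $D(s)\subset G\subset D(M(s)^2)$ and $f^n\to\infty$ uniformly on $\partial G$.
\end{theorem}

The idea is to find a family of compact sets, called barriers, which includes all long curves (taken with their reflections) and has the property that the image of a barrier contains another barrier further from the origin. Then every long curve contains a point that escapes at a prescribed rate, so these points must surround the origin.

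We use two standard facts. The first is topological. For a bounded domain $U$, let $\widetilde U$ be the union of $U$ and the bounded components of $\C\setminus U$. Then $\widetilde U$ is a bounded simply connected domain, and $\partial\widetilde U$ is a connected subset of $\partial U$. The second is that, for all sufficiently large $r$,
\begin{equation}\label{convex}
M(r)\ge r^9\quad\text{and}\quad M(r^c)\ge M(r)^c,\qfor c\ge1.
\end{equation}
Indeed, $\phi(x)=\log M(e^x)$ is convex, by the three circles theorem, and $\phi(x)/x\to\infty$. So, for large $x$, the convex function $\xi\mapsto\phi(\xi)-\xi\phi(x)/x$ is negative at $1$ and zero at $x$, and is therefore non-negative at $cx$.

Since $f$ has no zeros in $H$, we can fix a branch $g$ of $\log f$ there. It extends continuously to the real points at which $f\ne0$.

\begin{lemma}\label{univalent}
The function $g$ is univalent in $H$.
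\end{lemma}

\begin{proof}
Take any $R>0$ and $\lambda>M(R)$, and let $\Omega$ be the component of $\{z:|f(z)|<\lambda\}$ that contains $D(R)$. It is enough to show that $g$ is univalent in $\Omega\cap H$.

The domain $\Omega$ is bounded, since $m$ is unbounded by \eqref{minmod}. It is simply connected, by the maximum principle, and symmetric in the real axis. Let $\varphi$ map the right half-plane conformally onto $\Omega$, with $\varphi(1)=0$ and $\varphi'(1)>0$. By uniqueness, $\varphi(\bar w)=\overline{\varphi(w)}$. So $\varphi(w)$ is real only for real $w$, and $\varphi$ maps the open first quadrant $S$ onto $\Omega\cap H$.

As $|f|=\lambda$ on $\partial\Omega$, the function $f\circ\varphi$ is a proper map of the right half-plane onto $D(\lambda)$, and its zeros are real. It is therefore a multiple of a finite Blaschke product:
\[
f(\varphi(w))=c\prod_{j=1}^d\frac{w-b_j}{w+b_j},\quad\text{where } d\ge1 \text{ and } b_1,\dots,b_d>0.
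\]
For $w\in S$ we have $\Imag w^2>0$, so
\[
\Imag\,(g\circ\varphi)'(w)=\Imag\sum_{j=1}^d\frac{2b_j}{w^2-b_j^2}<0.
\]
Since $S$ is convex, every difference quotient of $g\circ\varphi$ in $S$ is an average of values of $(g\circ\varphi)'$, and so is non-zero. (This is the Noshiro--Warschawski criterion.) Hence $g$ is univalent in $\Omega\cap H$.
\end{proof}

The next lemma, which takes the place of \cite[Theorem~2.1]{NRS18}, is the only estimate in the proof. Put
\[
\Lambda(r)=r\exp\bigl(12\sqrt{\log r}\,\bigr),\qfor r>1.
\]

\begin{lemma}\label{winding}
There exists $R_0>1$ with the following property. If $r\ge R_0$, and $\gamma$ is a curve that meets both $C(r)$ and $C(\Lambda(r))$, with
\begin{equation}\label{bounds}
1\le|f(z)|\le\Lambda(M(r)),\qfor z\in\gamma,
\end{equation}
then $f(\gamma)$ meets both the positive and the negative real axis.
\end{lemma}

\begin{proof}
Let $r$ be so large that \eqref{convex} holds, and put
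\[
\eps=4/\sqrt{\log r},\quad L=\log M(r)\quad\text{and}\quad\delta=\eps L.
\]
Then $\Lambda(r)=r^{1+3\eps}$. Also, $L\ge9\log r$, so
\[
\log\Lambda(M(r))=L+12L/\sqrt L\le L+\delta.
\]

Folding $\gamma$ by the map $x+iy\mapsto x+i|y|$ changes neither the hypotheses nor the conclusion, since $f$ is real. So we may assume that $\gamma\subset\overline H$. Suppose that $f(\gamma)$ misses one of the two half-axes. Then $\Imag g(\gamma)$ lies in an interval $J$ of length $2\pi$, and so, by \eqref{bounds}, $g(\gamma)$ lies in the rectangle
\[
Q=\{w:0\le\Real w\le L+\delta,\ \Imag w\in J\}.
\]
Let $Q'$ be the open $\delta$-neighbourhood of $Q$, and put $E=\{z\in H:g(z)\in Q'\}$.

For $r^{1+2\eps}\le t\le r^{1+3\eps}$, the semicircle $C(t)\cap\overline H$ meets $\gamma$. By symmetry and \eqref{convex}, it also contains a point at which
\[
\Real g=\log M(t)\ge(1+2\eps)L=L+2\delta.
\]
Thus it has a subarc whose image under $g$ joins $Q$ to the complement of $Q'$. Hence, by the Cauchy--Schwarz inequality,
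\[
\delta^2\le\biggl(\int_{E\cap C(t)}|g'|\,|dz|\biggr)^2\le\pi t\int_{E\cap C(t)}|g'|^2\,|dz|.
\]
We divide by $\pi t$, integrate over this range of $t$ and apply Lemma~\ref{univalent}, to obtain
\[
\frac{\delta^2\eps\log r}{\pi}\le\iint_E|g'|^2\,dx\,dy\le\area Q'\le(L+3\delta)(2\pi+2\delta).
\]
Since $\delta=\eps L$ and $\eps^2\log r=16$, division by $L\delta$ gives
\[
16/\pi\le(1+3\eps)(2+2\pi/\delta).
\]
This is false for all large $r$, because $\eps\to0$ and $\delta\to\infty$ as $r\to\infty$.
\end{proof}

We now bring in the full force of \eqref{minmod}. Following~\cite{ORS19}, put $\mt(t)=\max_{0\le\rho\le t}m(\rho)$; this is a continuous non-decreasing function. If $r$ is as in \eqref{minmod} and $t\ge r$, then the first term of the sequence $(m^n(r))$ that exceeds $t$ is at most $\mt(t)$. So we can fix $R_1>\max\{R_0,|f(0)|\}$ such that
\begin{equation}\label{mt}
M(t)\ge\mt(t)>t,\qfor t\ge R_1.
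\end{equation}
For $s\ge R_1$, define
\[
T(s)=\Lambda(M(s))\quad\text{and}\quad\psi(s)=\min\bigl\{\mt(s),\,T^{-1}(\mt(T(s)))\bigr\}.
\]
Here $T$ is continuous and strictly increasing, with $T(s)>M(s)>s$. By \eqref{mt}, $\psi$ is well defined and $\psi(s)>s$. Since $\psi$ is continuous, it follows that $\psi^n(s)\to\infty$ as $n\to\infty$.

We call a curve $\gamma$ {\it long} if $\sigma=\min_\gamma|z|\ge R_1$ and $\max_\gamma|z|\ge T(\sigma)$. For $s\ge R_1$, an {\it $s$-barrier} is a set of one of the following two forms:
\begin{itemize}
\item[(a)] $\partial V$, where $V$ is a bounded open set containing $D(s)$;
\item[(b)] $\gamma\cup\gamma^*$, where $\gamma$ is a long curve in $\C\setminus D(s)$.
\end{itemize}
Every $s$-barrier is a non-empty compact subset of $\C\setminus D(s)$. Note also that any curve meeting both $\{z:|z|\le s\}$ and $\{z:|z|\ge T(s)\}$ has a long subcurve in $\C\setminus D(s)$.

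\begin{lemma}\label{barrier}
If $s\ge R_1$ and $K$ is an $s$-barrier, then $f(K)$ contains a $\psi(s)$-barrier.
\end{lemma}

\begin{proof}
Suppose first that $K=\partial V$, as in (a). Choose $\rho\le s$ with $m(\rho)=\mt(s)$. Then $m(\rho)>|f(0)|$, so $\rho>0$ and, by Rouch\'e's theorem, $f$ takes every value in $D(m(\rho))$ equally often in $D(\rho)$. One of these values is $f(0)$, so
\[
f(V)\supset f(D(\rho))\supset D(\mt(s))\supset D(\psi(s)).
\]
Since $f$ is an open map, $\partial f(V)$ is a $\psi(s)$-barrier contained in $f(\partial V)$.

Now suppose that $K=\gamma\cup\gamma^*$, as in (b), so that $f(K)=f(\gamma)\cup f(\gamma)^*$. Put
\[
\sigma=\min_\gamma|z|\ge s\quad\text{and}\quad\sigma'=\min_\gamma|f|\le M(\sigma).
\]
The curve $\gamma$ meets $C(t)$ whenever $\sigma\le t\le T(\sigma)$. There are two cases.

{\it Case 1: $\sigma'\le\psi(s)$.} Choose $\rho\le T(\sigma)$ with $m(\rho)=\mt(T(\sigma))$. Then
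\[
M(\rho)\ge m(\rho)>T(\sigma)>M(\sigma),
\]
so $\rho>\sigma$ and $\gamma$ meets $C(\rho)$. Hence
\[
\max_\gamma|f|\ge\mt(T(\sigma))\ge\mt(T(s))\ge T(\psi(s)).
\]
Thus $f(\gamma)$ has a long subcurve in $\C\setminus D(\psi(s))$, which gives a $\psi(s)$-barrier of the form~(b) in $f(K)$.

{\it Case 2: $\sigma'>\psi(s)$.} If $f(\gamma)$ is long, then $f(K)$ is itself a $\psi(s)$-barrier. If not, put $r=M(\sigma)$. Then $\gamma$ meets $C(r)$ and $C(\Lambda(r))=C(T(\sigma))$, and
\[
1\le|f(z)|<T(\sigma')\le T(r)=\Lambda(M(r)),\qfor z\in\gamma.
\]
By Lemma~\ref{winding}, some subcurve of $f(\gamma)$ joins the positive real axis to the negative real axis. The change of argument along it is an odd multiple of $\pi$, so with its reflection it forms a closed curve in $f(K)$ of odd winding number about~$0$. Therefore the component $V$ of $\C\setminus f(K)$ that contains $D(\psi(s))$ is bounded, and $\partial V$ is a $\psi(s)$-barrier in $f(K)$.
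\end{proof}

\begin{proof}[Proof of Theorem~\ref{loops}]
Let $s\ge R_1$ be so large that $T(s)\le M(s)^2$, and put
\[
X=\{z:|f^n(z)|\ge\psi^n(s)\text{ for all }n\ge0\}.
\]
This set is closed, symmetric in the real axis and disjoint from $D(s)$, and $f^n\to\infty$ uniformly on it.

Every $s$-barrier $K_0$ meets $X$. Indeed, Lemma~\ref{barrier} gives $\psi^n(s)$-barriers $K_n$ with $K_{n+1}\subset f(K_n)$, for $n\ge0$. The sets $\{z:f^j(z)\in K_j\text{ for }0\le j\le n\}$ are then non-empty, compact and nested, and any point common to them all lies in $K_0\cap X$.

By symmetry, every long curve in $\C\setminus D(s)$ meets $X$, and hence so does every curve from $0$ to $C(T(s))$. Thus the component $U$ of $\C\setminus X$ containing $D(s)$ lies in $D(T(s))$. Since $\partial U\subset X$, the domain $G=\widetilde U$ has the required properties.
\end{proof}

It remains to pass from loops to connectedness. This step is known (see \cite[Lemma~4.5]{RS13} and \cite[Theorem~1.5]{S}). We include a direct argument, which uses a separating continuum in the manner of \cite{R} and~\cite{ORS17}.

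\begin{proof}[Proof of Theorem~\ref{SW}]
Take $s_1$ large and put $s_{n+1}=M(s_n)^2$. By Theorem~\ref{loops}, there are simply connected domains $G_n$ with $D(s_n)\subset G_n\subset D(s_{n+1})$ and $\partial G_n\subset I(f)$. These increase to $\C$, so we need only show that $I(f)$ is connected.

Suppose not. Then $I(f)$ is covered by two disjoint open sets $U_1$ and $U_2$, both of which meet it. Each $\partial G_n$ is connected, so we may assume that $\partial G_n\subset U_1$ for infinitely many $n$. Take $z_0\in I(f)\cap U_2$. The component $V$ of $U_2$ containing $z_0$ lies in one of the domains $G_n$, and so is bounded. Thus $\Delta=\partial\widetilde V$ is a non-empty connected subset of $\partial U_2$, and it does not meet $I(f)$.

It follows that each image $f^k(\Delta)$ is connected and meets none of the sets $\partial G_n$. But, by the maximum principle,
\[
\max_\Delta|f^k|\ge|f^k(z_0)|\to\infty\quad\text{as }k\to\infty.
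\]
So, for each $n$, the set $f^k(\Delta)$ lies outside $G_n$ for all large $k$. Hence $\Delta\subset I(f)$, which is a contradiction.
\end{proof}

\section{Functions of infinite order or genus at least~2}\label{infinite}

We end by proving Theorem~\ref{genus}, in which $f$ need not be real. The use of the Fourier coefficients of $\log|f(re^{i\theta})|$ for functions with zeros on finitely many rays is classical. In particular, Miles~\cite{M} showed that if such a function has infinite order, then its zeros are negligible in the sense of Nevanlinna theory outside a set of radii of zero logarithmic density. As observed in~\cite{NRS}, this gives $m(r)\to0$ outside that set. For real zeros we avoid an exceptional set by averaging with the non-negative weight $1-\cos2\theta$.

\begin{proof}[Proof of Theorem~\ref{genus}]
Choose $c>0$ and $r_j\to\infty$ with $m(r_j)\ge c$. Let $a_k$ be the non-zero zeros of $f$, repeated according to multiplicity, and write
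\[
f(z)=z^p\exp(c_0+c_1z+c_2z^2+\cdots)\quad\text{near }0.
\]
For $r=r_j$ we have $f(z)=z^pe^{h_r(z)}\prod_{|a_k|<r}(1-z/a_k)$, where $h_r$ is analytic on $\overline{D(r)}$, $h_r(0)=c_0$, and the coefficient of $z^2$ in $h_r$ is $c_2+\frac12\sum_{|a_k|<r}a_k^{-2}$. Also, for $|a_k|<r$,
\[
\log\left|1-\frac{re^{i\theta}}{a_k}\right|=\log\frac r{|a_k|}-\sum_{n=1}^\infty\frac{a_k^n}{nr^n}\cos n\theta,
\]
since $a_k$ is real. Hence
\begin{align*}
\log c&\le\frac1{2\pi}\int_0^{2\pi}(1-\cos2\theta)\log|f(re^{i\theta})|\,d\theta\\
&=p\log r+\Real c_0-\frac{r^2}2\Real c_2-\sum_{|a_k|<r}\kappa\left(\frac r{|a_k|}\right),
\end{align*}
where
\[
\kappa(x)=\tfrac14(x^2-x^{-2})-\log x=\tfrac12\sinh(2\log x)-\log x\ge0,\qfor x\ge1.
\]
Dividing by $r^2$ and letting $r=r_j\to\infty$, we deduce from Fatou's lemma that
\[
\sum_ka_k^{-2}\le-2\Real c_2<\infty.
\]

We can therefore write $f(z)=z^pe^{h(z)}P(z)$, where $h$ is entire and $P(z)=\prod_k(1-z/a_k)e^{z/a_k}$. Since $\log|(1-w)e^w|\le\min\{|w|^2/2,\,2|w|\}$, dominated convergence gives $\log|P(z)|\le o(|z|^2)$ as $z\to\infty$. Thus
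\[
-\Real h(z)\le p\log r_j+\log|P(z)|-\log c\le o(r_j^2),\qfor|z|=r_j.
\]
By the Borel--Carath\'eodory inequality, $h$ is a polynomial of degree at most~1, so $f$ has genus at most~1.
\end{proof}

\end{document}
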